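# Sharp uniform-in-time propagation of chaos for FitzHugh–Nagumo networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ stochastic FitzHugh–Nagumo neurons with a small Lipschitz mean-field interaction. Colombani and Le Bris proved that the law of $k$ neurons is within $O(k^{1/2}N^{-1/4})$ of the limiting product law in the distance $W_2$, uniformly in time. We improve this to $O(k/N)$ and prove a matching lower bound for all $2\le k\le N$. The noise may be arbitrarily weak and may act on one variable only. The interaction is merely Lipschitz and may act on the noiseless variable. A polynomial moment replaces the exponential moment assumption.

## 1. Introduction

Write $z=(x,c)\in\mathbb R^2$ and
$$b(x,c)=(x-x^3-c-\alpha,\ \gamma x-c+\beta),\qquad \Sigma=\operatorname{diag}(\sigma_X,\sigma_C),$$
where $\gamma>0$ and $\sigma_X,\sigma_C\ge0$ are not both zero. Let $K:\mathbb R^2\to\mathbb R^2$ be $L$-Lipschitz with $K(0)=0$. The network and its mean-field limit are
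$$dZ^i_t=b(Z^i_t)\,dt+\frac1N\sum_{j=1}^NK(Z^i_t-Z^j_t)\,dt+\Sigma\,dB^i_t,$$
$$d\bar Z_t=b(\bar Z_t)\,dt+K*\mu_t(\bar Z_t)\,dt+\Sigma\,dB_t,\qquad \mu_t=\operatorname{Law}(\bar Z_t),$$
with $Z^1_0,\dots,Z^N_0$ i.i.d. of law $\mu_0$. Both are well posed [CL].

Let $\mu^{k,N}_t$ be the law of $(Z^1_t,\dots,Z^k_t)$. On $(\mathbb R^2)^k$, $W_p$ denotes the Wasserstein distance for the cost $\sum_i|z_i-z_i'|^p$. Our $W_2$ is that of [CL], and our $W_1$ is within a factor $\sqrt2$ of theirs.

### Previous results

Colombani and Le Bris [CL] proved, for $\mu_0$ with an exponential moment and $L$ small, that
$$\sup_{t\ge0}W_1(\mu_t^{k,N},\mu_t^{\otimes k})\le \frac{Ck}{\sqrt N},\qquad \sup_{t\ge0}W_2^2(\mu_t^{k,N},\mu_t^{\otimes k})\le \frac{Ck}{\sqrt N}.$$
To my knowledge these are the best uniform bounds known for this model in this generality.

Sharp rates are known in other settings.

- Lacker [La] obtained the optimal relative entropy bound $O(k^2/N^2)$ on bounded time intervals. Lacker and Le Flem [LL] made it uniform in time under a uniform log-Sobolev inequality.
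- Monmarché, Ren and Wang [MRW] proved that inequality for some non-convex elliptic models, at high diffusivity or under perturbative hypotheses. Arnese and Lacker [AL] treated smooth non-pairwise interactions with non-degenerate noise, uniformly in time for monotone drifts.
- Delarue and Tse [DT], and Bernou and Duerinckx [BD], obtained uniform $O(1/N)$ bounds against smooth test functions. The latter work covers kinetic Langevin dynamics with smooth interaction and convex confinement, for fixed $k$.

The entropy arguments need the interaction to act in directions that carry noise. Here that can fail, and the path laws of the network and of its limit can be mutually singular. The drift $b$ is also neither monotone nor a gradient.

### New results

Call a constant *structural* if it depends only on $\alpha,\beta,\gamma,\sigma_X,\sigma_C$.

**Theorem 1.** There is a structural $L_*>0$ with the following property. For every $M$ there is $C$, depending only on $M$ and the structural parameters, such that if $L\le L_*$ and $\int|z|^{56}d\mu_0\le M$, then for all $1\le k\le N$,
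$$\sup_{t\ge0}W_2(\mu^{k,N}_t,\mu_t^{\otimes k})\le C\,\frac kN,\qquad \sup_{t\ge0}W_1(\mu^{k,N}_t,\mu_t^{\otimes k})\le C\,\frac{k^{3/2}}N .$$

**Theorem 2.** Let $K(x,c)=(-Lx,0)$ with $0<L\le L_*$ (electrical synapses). Let $\mu_0$ have compact support and positive variance in $x$. Then there are $t>0$ and $c_0>0$ such that for all $2\le k\le N$,
$$W_2(\mu^{k,N}_t,\mu_t^{\otimes k})\ge c_0\frac kN,\qquad W_1(\mu^{k,N}_t,\mu_t^{\otimes k})\ge c_0\frac{k^{3/2}}N .$$

Thus both rates in Theorem 1 are optimal jointly in $k$ and $N$. For fixed $k$, the $W_2$ rate improves from $N^{-1/4}$ to $N^{-1}$ and the $W_1$ rate from $N^{-1/2}$ to $N^{-1}$. The threshold $L_*$ does not depend on the initial law.

I have not optimized the exponent 56, nor compared $L_*$ numerically with the threshold of [CL]. Some restriction on the interaction is to be expected, since the limit equation can have periodic solutions [LP].

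The proof has three parts.

1. The one-neuron kernel contracts $W_8$ exponentially, at any noise level (Proposition 6). Earlier $W_p$ contraction results for non-monotone drifts with $p>1$ assume ellipticity or quantitative conditions on the noise and drift [Wa, M1, M2].
2. Given the network, the law of a test neuron driven by it is within $N^{-1/2}$ of the mean-field law in a Hellinger-type distance (Lemma 10).
3. Hence $k$ neurons carry little information about the fluctuation of the field. With exchangeability, this upgrades a global $N^{-1/2}$ bound to the local bound $k/N$, without a hierarchy of marginals (Lemma 11).

## 2. Preliminaries

Throughout, $C_*$ denotes structural constants, and $C$ may also depend on $M$. Both may depend on a fixed Lebesgue exponent. We reduce $L_*$ finitely many times, always to a structural value.

Put $\eta=N^{-1/2}$ and $\langle z\rangle=(1+|z|^2)^{1/2}$, and let $\|\cdot\|_p$ be the $L^p$ norm of a random variable. We often use the Marcinkiewicz–Zygmund inequality (MZ): for $p\ge2$, a sum of $n$ conditionally independent, conditionally centred variables bounded in $L^p$ has $L^p$ norm $O(\sqrt n)$.

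We may assume that $K$ is smooth with bounded derivatives of every positive order. Indeed, mollify $K$ and subtract the value at $0$. For fixed $N$ and $t$ the laws converge in $W_2$, by synchronous coupling, and our constants do not depend on the mollification.

### Elementary estimates

A *field* is a map $G_s(z)$ that is piecewise continuous in $s$ and $L$-Lipschitz in $z$. A *$G$-solution* solves $dZ=(b+G_s)(Z)\,ds+\Sigma\,dB$, and $P^G_{s,t}$ is its transition kernel. Set
$$F_s=K*\mu_s,\qquad P_{s,t}=P^F_{s,t}.$$

For the inner product with $|z|_\gamma^2=\gamma x^2+c^2$,
$$\langle b(z)-b(z'),z-z'\rangle_\gamma=\gamma(1-x^2-xx'-x'^2)(x-x')^2-(c-c')^2. \tag{1}$$
Take $L_*\le\frac12\min(1,\gamma)$ so small that $L_*$-Lipschitz maps are $\frac18$-Lipschitz for $|\cdot|_\gamma$.

Let $t-a\le2$. If $Z$ is a $G$-solution and $Z'$ solves the same equation, with the same noise and an extra drift $e_s$, then (1) gives
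$$|Z_t-Z'_t|\le C_*\Big(|Z_a-Z_a'|+\int_a^t|e_s|\,ds\Big). \tag{2}$$
If $Z_a=z$, then Itô's formula and (2) give
$$\Big\|\sup_{[a,t]}|Z|\Big\|_p\le C_*\Big(\langle z\rangle+\int_a^t|G_s(0)|\,ds\Big). \tag{3}$$
Since $\langle b(z),z\rangle_\gamma\le C_*-\frac34|z|_\gamma^2$, Itô's formula, Hölder's inequality and exchangeability give
$$\mathbb E|Z^1_t|^{56}+\mathbb E|\bar Z_t|^{56}\le C_*(1+Me^{-t}). \tag{4}$$
After reducing $L_*$, there is therefore $t_0=t_0(M)$ such that $|F_s(0)|\le1$ for $s\ge t_0$.

### Hellinger-type distances

For probability measures $\nu,\pi$, identified with their densities relative to a dominating measure, let
$$H_p(\nu,\pi)=\|\nu^{1/p}-\pi^{1/p}\|_{L^p}.$$
This is a metric. It decreases under measurable maps, because $r\mapsto|r^{1/p}-1|^p$ is convex. With $p'=p/(p-1)$, Hölder's inequality gives
$$|\nu(\phi)-\pi(\phi)|\le p\,H_p(\nu,\pi)\big(\nu|\phi|^{p'}+\pi|\phi|^{p'}\big)^{1/p'}. \tag{5}$$

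**Lemma 3.**

(a) $H_4(\bigotimes_i\nu_i,\bigotimes_i\pi_i)^2\le4\sum_iH_4(\nu_i,\pi_i)^2$.

(b) For probability measures $\mathbb P_0,\mathbb P_1$, a sub-$\sigma$-field $\mathcal H$ and a random vector $\Xi$,
$$\|\mathbb E_1[\Xi|\mathcal H]\|_{L^2(\mathbb P_1)}\le\sqrt3\,\|\mathbb E_0[\Xi|\mathcal H]\|_{L^2(\mathbb P_0)}+C_*H_4(\mathbb P_0,\mathbb P_1)\max_{j=0,1}\|\Xi\|_{L^4(\mathbb P_j)}.$$

*Proof.* (a) For $j=1,2,3$ put $a_{ij}=1-\int\nu_i^{j/4}\pi_i^{1-j/4}\in[0,1]$, and put $h_i=H_4(\nu_i,\pi_i)$. Then $h_i^4=4a_{i1}-6a_{i2}+4a_{i3}$, and $a_{i2}\le2h_i^2$ by Hölder's inequality.

The same identity holds for the products, with $1-\prod_i(1-a_{ij})$ in place of $a_{ij}$. This number lies between $s_j-s_j^2/2$ and $s_j$, where $s_j=\sum_ia_{ij}$. So the fourth power of the distance between the products is at most $\sum h_i^4+3s_2^2\le13(\sum h_i^2)^2$.

(b) Let $\mathbb Q=(\mathbb P_0+\mathbb P_1)/2$, $d\mathbb P_1=(1+\Delta)\,d\mathbb Q$ and $\bar\Delta=\mathbb E_{\mathbb Q}[\Delta|\mathcal H]$. Then $\|\Delta\|_{L^4(\mathbb Q)}\le2H_4(\mathbb P_0,\mathbb P_1)$, and Bayes' formula gives
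$$(1+\bar\Delta)\,\mathbb E_1[\Xi|\mathcal H]=(1-\bar\Delta)\,\mathbb E_0[\Xi|\mathcal H]+2\,\mathbb E_{\mathbb Q}[\Xi\Delta|\mathcal H].$$
The event $\{|\bar\Delta|\le\frac12\}$ therefore contributes at most $\sqrt3\|\mathbb E_0[\Xi|\mathcal H]\|_{L^2(\mathbb P_0)}+\sqrt8\|\Xi\Delta\|_{L^2(\mathbb Q)}$. Its complement has $\mathbb P_1$-probability at most $32\|\Delta\|^4_{L^4(\mathbb Q)}$. Apply Hölder's inequality to both parts. ∎

## 3. Two hypoelliptic estimates

In this section we order the coordinates so that the first one is noisy.

- If $\sigma_X>0$, set $(z_1,z_2)=(x,c)$, $\sigma=\sigma_X$ and $\kappa=\gamma$.
- Otherwise set $(z_1,z_2)=(c,x)$, $\sigma=\sigma_C$ and $\kappa=-1$.

Let $B_1$ be the corresponding component of $B$. In both cases $L\le|\kappa|/2$, and for $z'-z=(u,v)$,
$$b_2(z')-b_2(z)=\kappa u+\theta v,\qquad -C_*(1+|z|^2+|z'|^2)\le\theta\le1. \tag{6}$$

The first estimate uses coupling by change of measure, as in [GW], with a feedback control.

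**Lemma 4.** Let $0<T=t-a\le2$ and $p\ge2$. Let $Z$ be a $G$-solution and $Z'$ a $G'$-solution, started at time $a$ from $z$ and $z'$. For a path $\zeta$ put
$$E(\zeta)=\frac{|z-z'|}{T^{3/2}}+\Big(\int_a^t\frac{|(G_s-G'_s)(\zeta_s)|^2}{(t-s)^2}\,ds\Big)^{1/2},\qquad \mathcal K(\zeta)=\Big(1+\sup_{[a,t]}|\zeta|^2\Big)E(\zeta).$$
Then
$$H_p(\delta_zP^G_{a,t},\delta_{z'}P^{G'}_{a,t})\le C_*\big(\|\mathcal K(Z)\|_p+\|\mathcal K(Z')\|_p\big).$$
If $G=G'=F$, $a\ge t_0$, $T=1$ and $|z|,|z'|\le R$, the relative entropy of the two laws is bounded in terms of $R$ and the structural parameters.

*Proof.* We may assume that the right side is finite. Write $\tau=t-s$ and $(u_a,v_a)=z'-z$. Define $\tilde Z=Z+(u,v)$ on $[a,t)$ by
$$w_s=\Big(\kappa u_a+\frac{12v_a}T\Big)\frac{\tau^2}{T^2},\qquad \kappa u=w-\frac{12v}\tau,\qquad \dot v=(b+G'_s)_2(\tilde Z)-(b+G_s)_2(Z).$$
This is a locally Lipschitz, adapted ODE for $v$. The process $\tilde Z$ solves the $G'$-equation with the extra drift $(g,0)$, where
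$$g=\dot u-(b+G'_s)_1(\tilde Z)+(b+G_s)_1(Z).$$

Let $\zeta$ be either $Z$ or $\tilde Z$, and put $\varrho_s=|(G_s-G_s')(\zeta_s)|$. For both choices, $|G'_s(\tilde Z)-G_s(Z)|\le L(|u|+|v|)+\varrho$. By (6) and $\tau\le2$,
$$\frac d{ds}|v|\le-\frac{6|v|}\tau+\frac32|w|+2|v|+\varrho\le-\frac{2|v|}\tau+\frac32|w|+\varrho .$$
Hence
$$\frac{|v_s|}{\tau^2}\le \frac{C_*|z-z'|}{T^2}+\int_a^s\frac{\varrho_r}{(t-r)^2}\,dr.$$

Write $E=E(\zeta)$. The Cauchy–Schwarz inequality gives $|v|\le C_*E\tau^{3/2}$, and then $|u|\le C_*E\tau^{1/2}$. Taking $\zeta=Z$ shows that the ODE does not explode and that $\tilde Z_t=Z_t$.

Hardy's inequality gives $\|v/\tau^2\|_{L^2(a,t)}\le C_*E$. Also $\|w/\tau\|_{L^2(a,t)}\le C_*E$. Using $\kappa\dot u=-2w/\tau-12\dot v/\tau-12v/\tau^2$ and (6), we obtain
$$\|g\|_{L^2(a,t)}\le C_*\big(1+\sup|\zeta|^2+E(\zeta)^2\big)E(\zeta),\qquad \zeta\in\{Z,\tilde Z\}. \tag{7}$$
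The same bound holds on any initial subinterval, using only the path $\zeta$ on that subinterval.

Let $\mathbb Q$ be the Girsanov measure that removes the drift $g$. To see that it has mass one, stop when $\int g^2$ reaches $n$. Under the stopped change of measure, $\tilde Z$ is a $G'$-solution up to the stopping time. By (7) with $\zeta=\tilde Z$, the probability of stopping under that measure tends to zero as $n\to\infty$.

Under $\mathbb Q$, $\tilde Z$ has the law of $Z'$, and $\tilde Z_t=Z_t$. So it suffices to bound $H_p(\mathbb P,\mathbb Q)$. With $\ell=\log(d\mathbb Q/d\mathbb P)$,
$$H_p(\mathbb P,\mathbb Q)^p\le(\mathbb E_{\mathbb P}+\mathbb E_{\mathbb Q})(1\wedge|\ell|)^p\le C_*(\mathbb E_{\mathbb P}+\mathbb E_{\mathbb Q})(1\wedge\|g\|_{L^2})^p.$$
The second step is the Burkholder–Davis–Gundy inequality, stopped when $\int g^2=1$. By (7), $1\wedge\|g\|_{L^2}\le C_*\mathcal K(\zeta)$. Use $\zeta=Z$ under $\mathbb P$ and $\zeta=\tilde Z$ under $\mathbb Q$.

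Finally, the relative entropy is at most $\mathbb E\int g^2/(2\sigma^2)$, which (7) and (3) control. ∎

In particular,
$$H_p(\delta_zP_{a,t},\delta_{z'}P_{a,t})\le C\,(t-a)^{-3/2}\big(\langle z\rangle^2+\langle z'\rangle^2\big)|z-z'|, \tag{8}$$
with a structural constant if $a\ge t_0$.

The second estimate concerns the forward variable. It avoids any dependence on $\nabla^2K$ by writing $\nabla^2F_s=\nabla K*\nabla\mu_s$.

**Lemma 5.** For $0<t-a\le2$, the measure $\pi=\delta_zP_{a,t}$ has a density in $W^{1,1}$, and
$$\|\nabla\log\pi\|_{L^8(\pi)}\le C\langle z\rangle^7(t-a)^{-3/2}.$$

*Proof.* Let $Z$ be an $F$-solution and $0<\tau\le1$. Let $D$ be the Malliavin derivative with respect to the increments of $B_1$ on $[t-\tau,t]$, with all other randomness fixed. The noise is additive, so $Z_t$ is a smooth function of these increments. Put
$$\mathsf S_\tau=\operatorname{diag}(\tau^{1/2},\tau^{3/2}),\qquad U=\mathsf S_\tau^{-1}Z,\qquad Q=1+\tau\sup_{[t-\tau,t]}|Z|^2.$$

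With $(a_{ij})=\nabla(b+F_r)(Z_r)$, the Jacobian $\hat J$ of the flow of $U$ is generated by $\hat A/\tau$, where
$$\hat A=\begin{pmatrix}\tau a_{11}&\tau^2a_{12}\\ a_{21}&\tau a_{22}\end{pmatrix}.$$
The symmetric part of $\hat A$ is bounded above by $C_*$. Moreover $\|\hat A\|\le C_*Q$ and $a_{21}/\kappa\in[\frac12,\frac32]$.

Thus $\|\hat J\|\le C_*$. Since $D_rU_{r'}=\sigma\tau^{-1/2}\hat J_{r',r}e_1$, we get $|DU_{r'}|\le C_*$. Differentiating once more and using variation of constants gives
$$|D^2U_t|\le C_*(Q^{1/2}+\mathsf m),\qquad \mathsf m=\sup_{r\in[t-\tau,t]}\big\|\tau\,\mathsf S_\tau^{-1}\nabla^2F_r[\mathsf S_\tau\cdot,\mathsf S_\tau\cdot]\big\|_\infty,$$
where Malliavin derivatives carry Hilbert–Schmidt norms. We have the two bounds
$$\mathsf m\le\|\nabla^2K\|_\infty,\qquad \mathsf m\le L\sup_{r\in[t-\tau,t]}\|\mathsf S_\tau\nabla\mu_r\|_{L^1}. \tag{9}$$

Let $\Gamma$ be the Malliavin matrix of $U_t$, let $e$ be a unit vector, and put $y(\vartheta)=\hat J_{t,t-\tau\vartheta}^{\top}e$. Then $y'=\hat A^\top y$ and $e^\top\Gamma e=\sigma^2\int_0^1y_1^2$. On $[0,l]$, with $l=1/(C_*Q)$, we have $|y-e|\le1/10$.

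- If $|y_1(0)|\ge1/2$, then $\int_0^ly_1^2\ge l/7$.
- Otherwise $|y_2|\ge3/4$ on $[0,l]$. The function $y_1\exp(-\int_0^\vartheta\tau a_{11})$ then has a derivative of constant sign and modulus at least $1/C_*$. So $\int_0^ly_1^2\ge l^3/C_*$.

Therefore $\|\Gamma^{-1}\|\le C_*Q^3$.

Set $\mathfrak u=\Gamma^{-1}DU_t$. Its operator norm is $\|\Gamma^{-1}\|^{1/2}$, and $(DU_t)^*\mathfrak u$ is an orthogonal projection. The product rule then gives $|D\mathfrak u|\le3\|\Gamma^{-1}\|\,|D^2U_t|$.

Let $\Upsilon$ be the Skorokhod integral of $\mathfrak u$. Integration by parts gives $\mathbb E[\mathsf S_\tau\nabla\phi(Z_t)]=\mathbb E[\phi(Z_t)\Upsilon]$, and Meyer's inequality gives $\|\Upsilon\|_8\le C_*(\|\mathfrak u\|_8+\|D\mathfrak u\|_8)$ [Nu, §1.5]. Hence $Z_t$ has a $W^{1,1}$ density $\pi$, with $\mathsf S_\tau\nabla\log\pi(Z_t)=-\mathbb E[\Upsilon|Z_t]$, and
$$\|\mathsf S_\tau\nabla\log\pi\|_{L^8(\pi)}\le C_*(1+\mathsf m)\,\|Q^{7/2}\|_8. \tag{10}$$

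Apply this first to $\bar Z$, with $\tau=\tau(t)=\varepsilon(t\wedge1)$. By (3) and (4), we can choose $\varepsilon=\varepsilon(M)\le\frac12$ so that $\|Q^{7/2}\|_8\le2$. The first bound in (9) shows that
$$I=\sup_{t>0}\|\mathsf S_{\tau(t)}\nabla\mu_t\|_{L^1}<\infty.$$
Since $\tau(r)\ge\tau(t)/2$ for $r\in[t-\tau(t),t]$, the second bound gives $\mathsf m\le3LI$ whenever $\tau\le\tau(t)$. So $I\le C_*(1+LI)$, and $I\le C_*$ after reducing $L_*$.

Now apply (10) to the solution started from $z$ at time $a$, with $\tau=\varepsilon(t-a)/2\le\tau(t)$, and use (3). ∎

## 4. Contraction in $W_8$

**Proposition 6.** There is a structural $\lambda>0$ such that, for $t_0\le s\le t$ and all $z,z'$,
$$W_8(\delta_zP_{s,t},\delta_{z'}P_{s,t})\le C_*e^{-\lambda(t-s)}|z-z'|.$$

*Proof.* Let $Z$ be the $F$-solution started from $z$ at time $s$. Let $X$ be its voltage coordinate, $J_{r,s}$ its Jacobian and $\mathcal L$ its generator. Put $q=8/7$.

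**Step 1: contraction outside a ball.** We use a bounded weight along the synchronous coupling, in the spirit of [M1]. By (1),
$$\|J_{r,s}\|\le C_*\exp\Big(-\frac{r-s}2+2\int_s^r\mathbf 1_{|X|\le1}\Big).$$
Let $\chi=(1+c^2)/\langle z\rangle^2$ and $\psi=(\tanh x\tanh c-2)\chi$. The function $\psi$ and its first two derivatives are bounded. The drift is $(-x^3,0)+O(\langle z\rangle)$. Differentiating the three factors of $\psi$ along the drift gives the following contributions.

- The factor $\chi$ contributes at most $C_*$, because $|\nabla\chi|\le C_*/\langle z\rangle$, $-x^3\partial_x\chi\ge0$ and $\tanh x\tanh c-2<0$.
- The factor $\tanh c$ contributes at most $C_*\langle z\rangle\chi\operatorname{sech}^2c\le C_*$.
- The factor $\tanh x$ contributes at most $C_*-\frac12\chi\,c\tanh c\,\operatorname{sech}^2x$, because $|F_r(z)|\le1+|z|/2$.

Thus $\mathcal L\psi\le C_*-C_*^{-1}|c|\mathbf 1_{|x|\le1}$. Choose first a small structural $\epsilon$ and then a large structural $R$. We get
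$$\mathcal Le^{\epsilon\psi}\le(2-16\cdot\mathbf 1_{|x|\le1})\,e^{\epsilon\psi}\qquad\text{for }|z|\ge R.$$
Let $\varsigma=t\wedge\inf\{r\ge s:|Z_r|\le R\}$. Optional stopping gives, uniformly in $z$,
$$\big\|\,e^{(\varsigma-s)/4}\|J_{\varsigma,s}\|\,\big\|_8\le C_*. \tag{11}$$

**Step 2: mixing inside the ball.** For $V=|z|_\gamma^2$ we have $P_{s,s+1}V\le\theta V+C_*$ with a structural $\theta<1$. A bound $h$ on relative entropy bounds total variation by $1-e^{-h}/2$. So, by Lemma 4, the one-step laws from any two points of a sublevel set of $V$ overlap by a uniform positive amount.

As in the proof of Harris' theorem in [HM], maximal coupling then strictly contracts $(1+\epsilon'V(y)+\epsilon'V(y'))\mathbf 1_{y\ne y'}$ for small $\epsilon'$. Iterating, we find a structural $\lambda_1>0$ with
$$|P_{s,t}\phi(y)-P_{s,t}\phi(0)|\le C_*e^{-\lambda_1(t-s)}\langle y\rangle^2\|\phi\|_\infty .$$

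Let $|z|\le R$ and $t-s\ge1$. By (5) and (8) with $p=16$, for bounded continuous $f$ the local Lipschitz constant satisfies
$$|\nabla P_{s,s+1}f|(z)\le C_*\|f\|_{L^{16/15}(\delta_zP_{s,s+1})}.$$
Apply this to $P_{s+1,t}\phi$ and to $P_{s+1,t}\phi-P_{s+1,t}\phi(0)$. This gives
$$|\nabla P_{s,t}\phi|(z)\le C_*\min\big\{\|\phi\|_{L^{16/15}(\delta_zP_{s,t})},\ e^{-\lambda_1(t-s)}\|\phi\|_\infty\big\}.$$

Suppose $\|\phi\|_{L^q(\delta_zP_{s,t})}=1$, and truncate $\phi$ at height $m=e^{\lambda_1(t-s)/2}$. The remainder has $L^{16/15}$ norm at most $m^{-1/14}$. With $\lambda=\min(\frac14,\frac{\lambda_1}{28})$ we obtain
$$|\nabla P_{s,t}\phi|(z)\le C_*e^{-\lambda(t-s)}\|\phi\|_{L^q(\delta_zP_{s,t})}. \tag{12}$$

**Step 3: a bootstrap.** Fix $t$. For $0\le u\le t-t_0$, let $\Lambda(u)$ be the least constant such that, everywhere,
$$|\nabla P_{t-u,t}\phi|\le\Lambda(u)\,(P_{t-u,t}|\nabla\phi|^q)^{1/q}\qquad\text{for all }\phi\in C^1_b.$$
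The Jacobian bound gives $\Lambda(u)\le C_*e^{3u/2}$, and $\Lambda(0)=1$. Put $\Pi(u)=\sum_{j\in\mathbb Z,\,0\le j<u}\Lambda(j)$ for $u>0$, and $\Pi(0)=1$.

Pisier's Gaussian inequality [Pi] states that $\|\Psi-\mathbb E\Psi\|_q\le\frac\pi2\|D\Psi\|_q$ for Wiener functionals and $1\le q\le2$. On a time interval of length at most one, it gives an $L^q$ Poincaré inequality for the transition kernel, with a structural constant.

Let $s=t-u$. Apply this inequality to the increments of the martingale $P_{r,t}\phi(Z_r)$ along the grid $r=t-j$. The increment ending at $t-j$ has $L^q$ norm at most $C_*\Lambda(j)\|\nabla\phi(Z_t)\|_q$. Therefore
$$\|\phi(Z_t)-P_{s,t}\phi(z)\|_q\le C_*\Pi(u)\,\|\nabla\phi(Z_t)\|_q.$$
Combining this with (12), applied to $\phi-P_{s,t}\phi(z)$, we get for $|z|\le R$
$$|\nabla P_{s,t}\phi|(z)\le C_*e^{-\lambda u}\,\Pi(u)\,\big(P_{s,t}|\nabla\phi|^q(z)\big)^{1/q}. \tag{13}$$
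For $u\le1$, (13) holds for all $z$ by the Jacobian bound.

For general $z$, the strong Markov property gives
$$\nabla P_{s,t}\phi(z)=\mathbb E\big[J_{\varsigma,s}^\top\,\nabla P_{\varsigma,t}\phi(Z_\varsigma)\big].$$
Use (13) at $(\varsigma,Z_\varsigma)$, the monotonicity of $\Pi$, Hölder's inequality and (11). The result is
$$\Lambda(u)\le C_*e^{-\lambda u}\,\Pi(u).$$
Hence $\Pi(j+1)\le(1+C_*e^{-\lambda j})\Pi(j)$. The infinite product of these factors converges. So $\Pi\le C_*$ and $\Lambda(u)\le C_*e^{-\lambda u}$.

**Step 4: duality.** This is Kuwada's argument [Ku]. For bounded Lipschitz $\phi$, the Hopf–Lax function
$$\phi_\theta(y)=\inf_{y'}\Big\{\phi(y')+\frac{|y-y'|^8}{8\theta^7}\Big\}$$
is Lipschitz in $(\theta,y)$ and satisfies $\partial_\theta\phi_\theta+|\nabla\phi_\theta|^q/q\le0$ almost everywhere. By convexity, its mollifications satisfy this inequality everywhere. For them, Step 3 and Young's inequality give
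$$\frac d{d\theta}P_{s,t}\phi_\theta\big(z+\theta(z'-z)\big)\le\tfrac18\Lambda(u)^8|z-z'|^8.$$
Integrate over $\theta\in(0,1)$, remove the mollification and apply Kantorovich duality. ∎

**Corollary 7.** There is a function $A$, equal to a structural constant on $[t_0,\infty)$ and to a constant $C$ on $[0,t_0)$, with the following properties.

(a) Let $p\in\{2,8\}$, and let $\rho_t$ be laws on $(\mathbb R^2)^k$ with $\rho_0=\mu_0^{\otimes k}$. Suppose that $f\ge0$ and that, for all integers $n\ge0$ and $t\in[n,n+1]$,
$$W_p(\rho_t,\rho_nP_{n,t}^{\otimes k})\le\epsilon+\int_n^tf(s)\,ds.$$
Then
$$W_p(\rho_t,\mu_t^{\otimes k})\le C\epsilon+\int_0^tA(s)e^{-\lambda(t-s)}f(s)\,ds.$$

(b) Suppose that $f\ge0$ is bounded and $f(t)\le\epsilon+C_*L\int_0^tA(s)e^{-\lambda(t-s)}f(s)\,ds$. If $L_*$ is small enough, then $\sup f\le C\epsilon$.

*Proof.* By (2), Proposition 6 extends to $s<t_0$ with $C$ in place of $C_*$. It also bounds $W_2$. Products of optimal couplings show that $P_{s,t}^{\otimes k}$ contracts $W_p$ with the same constants, for every $k$. Telescoping over integer times gives (a).

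For (b), use Gronwall's lemma on $[0,t_0]$. On $[t_0,\infty)$, the kernel has integral at most $1/2$ once $L_*$ is small. ∎

## 5. Proof of Theorem 1

Define the field of the network, its fluctuation, and the quantity to be estimated:
$$F^N_s=\frac1N\sum_jK(\cdot-Z^j_s),\qquad \xi_s=F_s^N-F_s,\qquad w_k(t)=W_2(\mu^{k,N}_t,\mu_t^{\otimes k}).$$

**Lemma 8 (global bound).** Let $d(t)=N^{-1/8}W_8(\mu^{N,N}_t,\mu_t^{\otimes N})$. Then $d(t)+\|\xi_t(Z^1_t)\|_8\le C\eta$ for all $t$.

*Proof.* Symmetrize an optimal coupling at time $t$. The Lipschitz bound and MZ give $\|\xi_t(Z^1_t)\|_8\le3Ld(t)+C\eta$. Each $Z^j$ solves the $F$-equation with extra drift $\xi_s(Z^j_s)$. So (2) gives, for $t\in[n,n+1]$,
$$N^{-1/8}W_8(\mu^{N,N}_t,\mu^{N,N}_nP^{\otimes N}_{n,t})\le C_*\int_n^t\big(3Ld(s)+C\eta\big)ds.$$
Apply Corollary 7. ∎

### Test neurons

Fix an integer $n\ge0$ and put $a=\max(n-1,0)$. By Lemma 8 there are exchangeable pairs $(Z^j_a,\bar Z^j_a)_{j\le N}$ such that $Z_a$ has law $\mu_a^{N,N}$, $\bar Z_a$ has law $\mu_a^{\otimes N}$, and $\|Z^j_a-\bar Z^j_a\|_8\le C\eta$. If $a=0$, take $Z_0=\bar Z_0$.

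Let $B^j,\tilde B^j$ be independent Brownian motions, independent of these pairs. On $[a,n+1]$, let $Z$ be the network started from $Z_a$ and driven by $B$. Define three further families:

| process | field | starting point | noise |
|---|---|---|---|
| $\bar Z^j$ | $F$ | $\bar Z^j_a$ | $B^j$ |
| $Y^j$ | $F^N$ | $Z^j_a$ | $\tilde B^j$ |
| $\bar Y^j$ | $F$ | $\bar Z^j_a$ | $\tilde B^j$ |

The test neurons $Y^j$ feel the network but do not act on it. The construction is exchangeable in $j$. For $s\in[a,n+1]$,
$$\|Z^j_s-\bar Z^j_s\|_8+\|\xi_s(\bar Y^j_s)\|_8+\|Y^j_s-\bar Y^j_s\|_8+\|\xi_s(Y^j_s)\|_8\le C\eta. \tag{14}$$
The first term is controlled by (2) and Lemma 8. For the second, replace each $Z^i$ by $\bar Z^i$ and use MZ, since the $\bar Z^i$ with $i\ne j$ are i.i.d. and independent of $\bar Y^j$. The third then follows from (2). The fourth follows because $\xi_s$ is $2L$-Lipschitz.

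Write $\mathbf Y=(Y^1,\dots,Y^k)$ and $\bar{\mathbf Y}=(\bar Y^1,\dots,\bar Y^k)$.

**Lemma 9.** For $s\in[a,n+1]$, $W_2(\mu_s^{k,N},\operatorname{Law}\mathbf Y_s)\le Ck/N$.

*Proof.* Let $Z'$ be the network started from $Z_a$ and driven by $\tilde B^j$ for $j\le k$ and by $B^j$ for $j>k$. Let $F'$ be its field. Put $(V^j,\bar V^j)=(Y^j,\bar Y^j)$ for $j\le k$, and $(V^j,\bar V^j)=(Z^j,\bar Z^j)$ for $j>k$. Then $(Z',\bar V)$ has the same law as $(Z,\bar Z)$.

Let $e(s)=\max_j\|Z'^j_s-V^j_s\|_2$. By (2),
$$e(s)\le C_*\int_a^s\max_j\|(F'_r-F^N_r)(Z'^j_r)\|_2\,dr.$$
In $F'_r-F^N_r$, the indices $i>k$ contribute at most $Le(r)$. The remaining indices contribute
$$\frac1N\sum_{i\le k}\big[K(Z'^j-Z'^i)-K(Z'^j-Z^i)\big].$$
Replace $Z'^j,Z'^i,Z^i$ by $\bar V^j,\bar Y^i,\bar Z^i$. By (14) this costs $Ck\eta/N\le C\sqrt k/N$ in $L^2$.

Given $\bar V^j$, the resulting terms with $i\ne j$ are independent. They are centred because $\bar Y^i$ and $\bar Z^i$ have the same law. The normalized sum therefore has $L^2$ norm at most $C\sqrt k/N$.

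Gronwall's lemma gives $e\le C\sqrt k/N$, and the distance in the statement is at most $\sqrt k\,e(s)$. ∎

Let $\mathcal E=\sigma(Z_a,\bar Z_a,B)$ be the *environment*. Given $\mathcal E$, the vectors $\mathbf Y_t$ and $\bar{\mathbf Y}_t$ have product laws, with respective factors
$$\nu_i=\delta_{Z^i_a}P^{F^N}_{a,t},\qquad \pi_i=\delta_{\bar Z^i_a}P_{a,t}.$$

**Lemma 10.** For $t\in(n,n+1]$ and $T=t-a$, we have $\|H_4(\nu_i,\pi_i)\|_4\le C\eta\,T^{-1/2}$.

*Proof.* Lemma 4 alone does not suffice, because $\xi_s$ does not vanish as $s\uparrow t$. We split $\xi$ into a part that does vanish and a part with small divergence. To do so we switch off the fluctuation over a short time, a device related to the freezing method of [FP].

Put $t'=t-T/2$. For $s\in[t',t]$ set
$$\ell(s)=\frac T2\Big(\frac{t-s}T\Big)^{3/5},\qquad r(s)=s-\ell(s)\ge a.$$
Since $\frac12<\frac35<\frac23$,
$$\int_{t'}^t\frac{\ell(s)^2}{(t-s)^2}\,ds\le C_*T,\qquad\int_{t'}^t\ell(s)^{-3/2}ds\le C_*T^{-1/2}. \tag{15}$$

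Let $\hat Z^j_s$ be the value at time $s$ of the $F$-solution started from $Z^j_{r(s)}$ at time $r(s)$ and driven by $B^j$. It is continuous in $s$, since the equation is solved pathwise. Define the $\mathcal E$-measurable field
$$\hat F_s=F_s\quad(s<t'),\qquad \hat F_s=\frac1N\sum_jK(\cdot-\hat Z^j_s)\quad(s\ge t').$$
Put $\hat\xi=\hat F-F$ and $\hat\nu_i=\delta_{\bar Z^i_a}P^{\hat F}_{a,t}$. By (2) and Lemma 8, $\|Z^j_s-\hat Z^j_s\|_8\le C\eta\,\ell(s)$. Hence
$$\Big\|\sup_z|F^N_s(z)-\hat F_s(z)|\Big\|_8\le C\eta\,\ell(s),\qquad s\in[t',t]. \tag{16}$$

**Step 1: comparing $\nu_i$ and $\hat\nu_i$.** Apply Lemma 4 conditionally on $\mathcal E$. The two paths $\zeta$ are $Y^i$ and the $\hat F$-solution started from $\bar Z_a^i$, which equals $\bar Y^i$ on $[a,t']$.

The first term of $E(\zeta)$ vanishes if $a=0$. If $a>0$, then $T\ge1$ and its $L^8$ norm is at most $C\eta$. For the integral term, use (14) on $[a,t']$, and (15) and (16) on $[t',t]$. This gives $\|E(\zeta)\|_8\le C\eta T^{-1/2}$ for both paths.

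By (3) and (4), $\|\sup|\zeta|\|_{16}\le C$. Therefore $\|H_4(\nu_i,\hat\nu_i)\|_4\le C\eta T^{-1/2}$.

**Step 2: the divergence of $\hat\xi$.** Fix $s\in[t',t)$ and $r=r(s)$. Put $\psi=(\operatorname{div}K)(\bar Y^i_s-\cdot)$ and $\bar\psi=P_{r,s}\psi$. Both are bounded by $2L$. Since $\mu_s(\psi)=\mu_r(\bar\psi)$,
$$\operatorname{div}\hat\xi_s(\bar Y^i_s)=\frac1N\sum_j\big[\psi(\hat Z^j_s)-\bar\psi(Z^j_r)\big]+\frac1N\sum_j\big[\bar\psi(Z^j_r)-\bar\psi(\bar Z^j_r)\big]+\frac1N\sum_j\big[\bar\psi(\bar Z^j_r)-\mu_r(\bar\psi)\big].$$

In the first sum, the terms are independent and centred given $Z_a$, $\bar Z_a$, $\tilde B$ and $B|_{[a,r]}$. In the third, the terms with $j\neq i$ are independent and centred given $(\bar Z_a^i,\tilde B^i)$. Both averages are $O(\eta)$ in $L^4$ by MZ.

For the second sum, use (5), (8), (14) and Hölder's inequality. Altogether,
$$\|\operatorname{div}\hat\xi_s(\bar Y^i_s)\|_4\le C\eta\,\ell(s)^{-3/2}. \tag{17}$$

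**Step 3: comparing $\hat\nu_i$ and $\pi_i$.** We integrate by parts against the mean-field density, as in [JW]. Fix the environment. For $s\in[t',t]$ put
$$\rho_s=\delta_{\bar Z^i_a}P_{a,s},\qquad m_s=\rho_sP^{\hat F}_{s,t},\qquad g_s=\operatorname{div}\hat\xi_s+\hat\xi_s\cdot\nabla\log\rho_s .$$
Then $m_{t'}=\hat\nu_i$ and $m_t=\pi_i$.

For $\phi\in C_c^\infty$, the function $P^{\hat F}_{s,t}\phi$ solves the backward equation. It is bounded, with bounded gradient and second derivatives of polynomial growth. Itô's formula and Lemma 5 give
$$\frac d{ds}m_s(\phi)=-\rho_s\big(\hat\xi_s\cdot\nabla P^{\hat F}_{s,t}\phi\big)=\rho_s\big(g_s\,P^{\hat F}_{s,t}\phi\big).$$
Thus $\partial_sm_s=\bar g_sm_s$, where $\bar g_s$ is the conditional expectation of $g_s$ given the position at time $t$. In particular $\|\bar g_s\|_{L^4(m_s)}\le\|g_s\|_{L^4(\rho_s)}$.

Take densities relative to $m_{t'}+\int m_s\,ds$. Then $|\partial_s(m_s+\epsilon)^{1/4}|\le\frac14|\bar g_s|m_s^{1/4}$. Minkowski's inequality and $\epsilon\downarrow0$ yield
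$$H_4(\hat\nu_i,\pi_i)\le\frac14\int_{t'}^t\|g_s\|_{L^4(\rho_s)}\,ds.$$
Since $\rho_s$ is the law of $\bar Y^i_s$ given $\mathcal E$, it follows that
$$\|H_4(\hat\nu_i,\pi_i)\|_4\le\frac14\int_{t'}^t\|g_s(\bar Y^i_s)\|_4\,ds.$$

By (14) and (16), $\|\hat\xi_s(\bar Y^i_s)\|_8\le C\eta$. By Lemma 5 and (4), $\|\nabla\log\rho_s(\bar Y^i_s)\|_8\le CT^{-3/2}$. With (17), these give $\|g_s(\bar Y_s^i)\|_4\le C\eta\,\ell(s)^{-3/2}$. Now use (15) and add the bound of Step 1. ∎

**Lemma 11.** For $t\in(n,n+1]$ and $i\le k$,
$$\big\|\mathbb E[\xi_t(Y^i_t)\mid\mathbf Y_t]\big\|_2\le \frac{C\sqrt k}{N\sqrt{t-a}}+\sqrt3\,L\,w_1(t).$$

*Proof.* Take $i=1$. Let $\mathbb P_1$ be the joint law of the environment and $\mathbf Y_t$, and $\mathbb P_0$ the joint law of the environment and $\bar{\mathbf Y}_t$. By Lemmas 3(a) and 10,
$$H_4(\mathbb P_0,\mathbb P_1)=\big\|H_4(\textstyle\bigotimes_{i\le k}\nu_i,\bigotimes_{i\le k}\pi_i)\big\|_4\le C\sqrt k\,\eta\,(t-a)^{-1/2}.$$
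Put $\Xi=\xi_t(\bar Y^1_t)$ and $\omega_j=(\bar Z^j_a,\tilde B^j)$. The $\omega_j$ are i.i.d., and $\bar{\mathbf Y}_t$ is a function of $\omega_1,\dots,\omega_k$. By Lemma 3(b) and (14), it remains to prove
$$\|\mathbb E[\Xi\mid\omega_1,\dots,\omega_k]\|_2\le C\sqrt k/N+Lw_1(t). \tag{18}$$

**Reduction to $k=1$.** Given $\omega_1$, the variable $\mathbb E[\Xi|\omega_1,\dots,\omega_N]$ is a symmetric function of $\omega_2,\dots,\omega_N$. Use its orthogonal Hoeffding decomposition [Ho]. Conditioning on $k-1$ of these variables retains the fraction $\binom{k-1}{j}/\binom{N-1}j\le k/N$ of the variance of order $j\ge1$. Therefore
$$\|\mathbb E[\Xi|\omega_1,\dots,\omega_k]\|_2\le\|\mathbb E[\Xi|\omega_1]\|_2+\sqrt{k/N}\,\|\Xi\|_2 .$$
The last term is at most $C\sqrt k/N$ by (14).

**The case $k=1$.** We argue by duality. Let $\varphi$ be $\mathbb R^2$-valued with $\|\varphi(\omega_1)\|_2=1$. Define
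$$f_j(y)=\varphi(\omega_j)\cdot K(\bar Y^j_t-y),\qquad \bar f=\mathbb Ef_1,\qquad f=\frac1N\sum_{j\ge2}(f_j-\bar f).$$
Exchangeability gives $\mathbb Ef_1(Z^j_t)=\mathbb Ef_j(Z^1_t)$. Hence
$$\mathbb E[\varphi(\omega_1)\cdot\Xi]=(\mu^{1,N}_t-\mu_t)(\bar f)+\frac1N\mathbb E(f_1-\bar f)(Z^1_t)+\mathbb Ef(Z^1_t).$$
The first term is at most $Lw_1(t)$, since $\bar f$ is $L$-Lipschitz. The second is at most $C/N$.

For the third, $f$ is centred and independent of $\bar Z^1_t$, so $\mathbb Ef(\bar Z^1_t)=0$. Set
$$\Theta=\Big(\int_{\mathbb R^2}|\nabla f(\bar Z^1_t+\eta u)|^4\langle u\rangle^{-4}du\Big)^{1/4}.$$
An $L^4$ space has type 2: $\mathbb E\|\sum X_j\|^2\le C\sum\mathbb E\|X_j\|^2$ for independent centred $X_j$. Apply this conditionally on $\bar Z^1_t$, using $|\nabla f_j|\le L|\varphi(\omega_j)|$. It gives $\|\Theta\|_2\le C\eta$.

Morrey's inequality in the plane reads $|f(y+h)-f(y)|\le C|h|^{1/2}\|\nabla f\|_{L^4(B(y,|h|))}$. With $v=(Z^1_t-\bar Z^1_t)/\eta$, it yields
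$$|f(Z^1_t)-f(\bar Z^1_t)|\le C\eta\,\langle v\rangle^{3/2}\,\Theta.$$
Since $\|v\|_8\le C$, the right side has expectation at most $C\eta^2=C/N$. Taking the supremum over $\varphi$ proves (18). ∎

### Conclusion

As in [La], we replace the drift by its conditional expectation. We use the mimicking theorem [BS, Corollary 3.7]. It states that if $d\mathbf Y=\beta_s\,ds+\boldsymbol\Sigma\,dB$, with $\boldsymbol\Sigma$ constant and possibly degenerate and $\mathbb E\int|\beta_s|ds<\infty$, then the equation with drift $\mathbb E[\beta_s|\mathbf Y_s=\cdot\,]$ and the same noise covariance has a weak solution with the same one-time marginals as $\mathbf Y$.

Apply this on $[n,n+1]$, where $\beta^i_s=(b+F_s)(Y^i_s)+\xi_s(Y^i_s)$. Couple the weak solution synchronously to $k$ $F$-solutions. By (2) and Lemma 11,
$$W_2\big(\operatorname{Law}\mathbf Y_t,(\operatorname{Law}\mathbf Y_n)P^{\otimes k}_{n,t}\big)\le \frac{Ck}N+C_*L\sqrt k\int_n^tw_1(s)\,ds.$$
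By Lemma 9 at times $n$ and $t$, and by (2), the same bound holds for $W_2(\mu_t^{k,N},\mu_n^{k,N}P_{n,t}^{\otimes k})$. Corollary 7(a) gives
$$w_k(t)\le \frac{Ck}N+C_*L\sqrt k\int_0^tA(s)e^{-\lambda(t-s)}w_1(s)\,ds.$$

For $k=1$, Corollary 7(b) yields $\sup_tw_1(t)\le C/N$. Substituting this back gives $\sup_tw_k(t)\le Ck/N$. Finally, $W_1\le\sqrt k\,W_2$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

Use the coupling $(Z,\bar Z)$ of Section 5 with $a=0$. Let $X^i,\bar X^i$ be the voltage coordinates and $m_s=\mathbb E\bar X^1_s$. Put
$$S_k(s)=k^{-1/2}\sum_{i\le k}(X^i_s-m_s),\qquad \bar S_k(s)=k^{-1/2}\sum_{i\le k}(\bar X^i_s-m_s).$$
For this kernel, $\xi_s\equiv(L\eta S_N(s),0)$. By (2) and Lemma 8, $\|Z^i_s-\bar Z^i_s\|_8\le Cs\eta$ for $s\le1$.

Subtracting the voltage equations and summing gives
$$S_N(t)-\bar S_N(t)=L\int_0^tS_N(s)\,ds+O_{L^2}(t^2).$$
For $s\le t\le1$, independence gives $\|\bar S_N(s)-\bar S_N(t)\|_2\le C\sqrt t$. Hence, uniformly in $N$,
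$$S_N(t)=(1+Lt)\,\bar S_N(t)+O_{L^2}(t^{3/2}).$$
Also $\|\bar S_N(t)\|_2^2=\operatorname{Var}\bar X_t^1$, which has a positive limit as $t\downarrow0$. We can therefore fix $t>0$ and $c_1>0$, independent of $N$, such that the numbers
$$d_k=\mathbb ES_k(t)^2-\mathbb E\bar S_k(t)^2$$
satisfy $d_N\ge c_1$.

By exchangeability, $d_k$ is an affine function of $k$. For $k\ge2$ this gives $d_N=\theta d_k-(\theta-1)d_1$, with $\theta=\frac{N-1}{k-1}\le\frac{2N}k$. So there is $j\in\{1,k\}$ with
$$|d_j|\ge \frac{c_1k}{4N}.$$

Let $\Delta$ be the difference of $S_j(t)$ and $\bar S_j(t)$ under their quantile coupling, which is optimal for both $W_1$ and $W_2$ on $\mathbb R$. Theorem 1 gives $\|\Delta\|_2\le Cj/N$. Also $\|\Delta\|_1\le j^{-1/2}W_1(\mu^{k,N}_t,\mu_t^{\otimes k})$.

By MZ and (14), both $S_j(t)$ and $\bar S_j(t)$ are bounded in $L^4$. Hölder's inequality and interpolation give
$$\Big(\frac{c_1k}{4N}\Big)^2\le d_j^2\le C\|\Delta\|_{4/3}^2\le C\|\Delta\|_1\|\Delta\|_2\le \frac{C\sqrt k}N\,W_1(\mu^{k,N}_t,\mu_t^{\otimes k}).$$
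This is the lower bound for $W_1$. The bound for $W_2$ follows from $W_1\le\sqrt k\,W_2$. ∎
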